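# Symmetry breaking at every non-critical temperature in p-adic Bost–Connes systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connes and Consani constructed p-adic KMS states of the Bost–Connes system. They showed that Galois conjugate states are distinct, up to complex conjugation, when p is odd and the inverse temperature is one of certain negative integers. We prove a stronger statement for every totally real field, every prime p and every non-critical temperature. The map sending a measure on the symmetry group, taken modulo complex conjugations, to the corresponding mixture of KMS forms is injective, and we compute the norm of every mixture. The conjugate states merge at the critical temperature if and only if Leopoldt's conjecture holds. The proof rests on an unconditional tame analogue of Iwasawa's conjecture μ = 0.

## 1. Introduction

Throughout, $K$ is a totally real field of degree $d$ and $p$ is any prime. Put $p^*=p$ for odd $p$, and $p^*=4$ for $p=2$. Let
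$$\mathbb D=\{\beta\in\mathbb C_p:|\beta|<p^*p^{-1/(p-1)}\}.$$
We write $\Gamma_E$ for the absolute Galois group of a field $E$, $\mathcal N$ for the $p$-adic cyclotomic character, and $\mathcal O$ for the ring of integers of $\mathbb C_p$. We fix embeddings of $\overline{\mathbb Q}$ in $\mathbb C$ and $\mathbb C_p$. "Even" and "odd" mean totally even and totally odd.

### 1.1. Previous results

Over $\mathbb C$, the abelian Galois group acts freely and transitively on the extremal KMS$_\beta$ states for every $\beta>1$ [BC, LLN]. In particular, a mixture of these states determines the mixing measure.

For $K=\mathbb Q$, Connes and Consani [CC, Theorems 7.11 and 7.17] construct $p$-adic KMS forms $\varphi_{\beta,\rho}$ for $\beta\in\mathbb D\setminus\{1\}$. Here $\rho$ embeds the roots of unity of order prime to $p$ in $\mathbb C_p$. They extend the normalized forms to states $\psi_{\lambda,\rho}$ for $|\lambda-1|<1$, where $\lambda=(1+p^*)^\beta$.

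Their symmetry breaking result [CC, Lemma 7.14] assumes that $p>2$ and that $\beta=1-k(p-1)$ with $k\geq1$ an integer. It says that $\varphi_{\beta,\rho}\ne\varphi_{\beta,\rho'}$ unless $\rho'=\rho^{\pm1}$. The proof uses Bernoulli polynomials as functions of a real variable, so it is tied to those values of $\beta$.

Yalkinoglu [Y] extended the construction to totally real fields, using the $p$-adic $L$-functions of Deligne and Ribet. His main $p$-adic theorem gives existence, analyticity and the values on even characters. For real quadratic fields it also continues the normalized states to $\beta=1$. I know of no earlier theorem separating the conjugate states at a general $\beta$, or for $K\neq\mathbb Q$.

### 1.2. New results

Let $G$ be the Galois group of the maximal abelian extension of $K$ unramified above $p$. Let $G_\infty$ be the subgroup generated by the complex conjugations, and put $G^+=G/G_\infty$.

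A *weight* is a continuous character $\kappa:\mathbb Z_p^\times\to\mathbb C_p^\times$ with $\kappa(-1)=1$. We view it as a character of $\Gamma_K$ through $\mathcal N$. It is *non-critical* if this character is ramified at some prime above $p$. Only finitely many weights are critical. The inverse temperature $\beta\in\mathbb D$ corresponds to
$$\kappa_\beta(x)=\exp((1-\beta)\log_p x),$$
which is critical only for $\beta=1$.

Section 2 recalls the KMS form $\varphi_\kappa$. A *measure* $\nu$ on $G^+$ is a bounded, finitely additive, $\mathbb C_p$-valued function on the clopen sets. Its norm is the supremum norm. The associated mixture is
$$(\nu*\varphi_\kappa)(x)=\int\varphi_\kappa(gx)\,d\nu(g).$$
We write $g\varphi_\kappa$ when $\nu$ is the Dirac measure at $g$.

**Theorem A.** *Let $\kappa$ be non-critical. Then $\varphi_\kappa$ is bounded and $G_\infty$-invariant, and every measure $\nu$ on $G^+$ satisfies*
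$$\|\nu*\varphi_\kappa\|\ \ge\ \|\nu\|.\tag{1}$$
*More precisely, for any continuous set-theoretic section $s:G^+\to\Gamma_K$,*
$$\|\nu*\varphi_\kappa\|=\max\Big\{\|\nu\|,\ \Big|\int\kappa(s(g))^{-1}d\nu(g)\Big|\cdot\|\varphi_\kappa\|\Big\}.\tag{2}$$
*In particular, the stabilizer of $\varphi_\kappa$ is exactly $G_\infty$, the forms $g\varphi_\kappa$ for $g\in G^+$ are linearly independent, and a mixture determines its measure.*

**Corollary 1.** *Let $K=\mathbb Q$, let $p$ be any prime, and let $|\lambda-1|<1$ with $\lambda\ne1+p^*$. The states $\psi_{\lambda,\rho}$, with $\rho$ taken up to inversion, are linearly independent. For $\rho'\neq\rho^{\pm1}$,*
$$\|\psi_{\lambda,\rho}-\psi_{\lambda,\rho'}\|=\Big|\frac{\lambda-1-p^*}{2}\Big|.$$

For general $K$, write $\varphi_\beta=\varphi_{\kappa_\beta}$. Then $\varphi_\beta(1)=\zeta_{K,p}(\beta)$, so the state $\widehat\varphi_\beta=\varphi_\beta/\zeta_{K,p}(\beta)$ is defined in a punctured neighbourhood of $1$.

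**Corollary 2.** *Fix $g\in G\setminus G_\infty$. Then $\|g\widehat\varphi_\beta-\widehat\varphi_\beta\|\to0$ as $\beta\to1$ if and only if Leopoldt's conjecture holds for $K$ and $p$.*

The values of $\varphi_\beta$ include the numbers $L_p(\beta,\chi)$, which are not known to be nonzero even at positive integers $\beta$. We obtain enough non-vanishing from the following theorem.

**Theorem B.** *Let $F/K$ be a finite abelian extension and $S$ a finite set of finite primes of $K$ containing those above $p$. There is a constant $C$ such that, for every $n$, there is a totally real cyclic extension $L/K$ of degree $p^n$ with these properties:*

1. *$L/K$ is unramified at $S$ and ramified at no more than $C$ primes.*
2. *At most $C$ primes of $L$ lie above each prime of $S$.*
3. *The class group of $FL$ has $p$-rank at most $C$.*

It has the following consequence. Here $\mathcal L$ is the Deligne–Ribet function, normalized so that $\mathcal L(\kappa_\beta\chi)=L_p(\beta,\chi)$.

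**Theorem C.** *Let $\kappa$ be any weight and $\chi$ an even character of finite order. There is a constant $C$ such that, for all large $n$, some even character $\psi$ of order $p^n$, unramified above $p$, satisfies*
$$\operatorname{ord}_p\big(2^{-d}\mathcal L(\kappa\chi\psi)\big)\le Cp^{-n}.$$

The fields in Theorem B do not form a tower, so the theorem does not settle Iwasawa's conjecture for the cyclotomic $\mathbb Z_p$-extension. We also do not claim that every $p$-adic KMS form is a mixture of the $g\varphi_\kappa$.

### 1.3. Related work and sources of the method

For $K=\mathbb Q$, Washington [W1] proved non-vanishing modulo $p$ for twists of $\ell$-power conductor, $\ell\ne p$. Tame twists of $p$-power order are the subject of the horizontal theory of Kriz and Nordentoft [KN]. Kumar [Ku] proves a horizontal main conjecture, for odd $p$ and CM extensions of degree prime to $p$, and applies it to class groups in cyclic extensions of degree $p$. We do not use these results.

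Our method of lowering a Selmer rank with one auxiliary prime is adapted from Mazur and Rubin [MR1, MR2], with primes of Taylor–Wiles type. The specialization in §3.5 follows an idea familiar from multiple $\mathbb Z_p$-extensions [Mo]. The use of the class number formula in §4 goes back to Iwasawa.

## 2. The KMS forms

### 2.1. The Deligne–Ribet theorem

Let $S$ be a finite set of finite primes containing those above $p$. Let $\mathcal G_S$ be the Galois group of the maximal abelian extension of $K$ unramified outside $S$ and infinity. Prime ideals are identified with arithmetic Frobenius elements.

**Theorem** ([DR]; see also [Se]). *For each $g\in\mathcal G_S$ there is $\zeta_{S,g}\in\mathbb Z_p[[\mathcal G_S]]$ such that*
$$\xi(\zeta_{S,g})=(1-\xi(g))\,L_S(1-k,\chi)$$
*whenever $\xi=\chi\mathcal N^k$ with $\chi$ of finite order and $k\ge1$.*

The characters $\chi\mathcal N^2$ separate measures. Evaluating on them gives three standard consequences.

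- For continuous $\xi\neq1$, the number $\mathcal L_S(\xi)=\xi(\zeta_{S,g})/(1-\xi(g))$ does not depend on the choice of $g$ with $\xi(g)\neq1$.
- Adding a prime $v$ to $S$ multiplies $\mathcal L_S(\xi)$ by $1-\xi(v)/Nv$. We write $\mathcal L(\xi)$ when $S$ is minimal.
- The measure $\zeta_{S,g}$ is invariant under translation by each complex conjugation. Hence $\mathcal L(\xi)=0$ unless $\xi$ is even.

Let $I$ be the monoid of integral ideals prime to $p$, and let $\mathrm{Cl}_{\mathfrak f}$ be the strict ray class group modulo $\mathfrak f$. Then $G=\varprojlim_{\mathfrak f\in I}\mathrm{Cl}_{\mathfrak f}$.

Fix $\mathfrak f_0\in I$ such that the complex conjugations generate a subgroup of order $2^d$ in $\mathrm{Cl}_{\mathfrak f_0}$. To find one, use the fields $K(\sqrt a)$ with $a$ negative at exactly one real place and $p$-adically close to $1$.

Call $S$ *large* if it contains the primes dividing $p\mathfrak f_0$. Let $\mathcal G_S^+$ be the quotient of $\mathcal G_S$ by the complex conjugations. For large $S$, translation invariance shows that the image of $\zeta_{S,g}$ in $\mathbb Z_p[[\mathcal G_S^+]]$ is $2^d\zeta^+_{S,g}$, with
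$$\zeta^+_{S,g}\in\mathbb Z_p[[\mathcal G_S^+]].$$

### 2.2. The algebra and the form $\varphi_\kappa$

For $\mathfrak f\in I$, let $\mathcal B_{\mathfrak f}$ consist of the functions $f:I\to\mathbb C_p$ such that $f(\mathfrak a)$ depends only on $\mathfrak d=\gcd(\mathfrak a,\mathfrak f)$ and on the class of $\mathfrak a/\mathfrak d$ in $\mathrm{Cl}_{\mathfrak f/\mathfrak d}$. These are the functions on the Deligne–Ribet monoid of level $\mathfrak f$. Put $\mathcal B=\bigcup\mathcal B_{\mathfrak f}$.

On the Banach space $c_0(I)$, with basis $(\epsilon_{\mathfrak a})$, set
$$f\epsilon_{\mathfrak a}=f(\mathfrak a)\epsilon_{\mathfrak a},\qquad \mu_{\mathfrak b}\epsilon_{\mathfrak a}=\epsilon_{\mathfrak{ab}},\qquad \mu_{\mathfrak b}^*\epsilon_{\mathfrak a}=\epsilon_{\mathfrak a/\mathfrak b},$$
where the last vector is $0$ if $\mathfrak b\nmid\mathfrak a$. These operators generate the $p$-adic Bost–Connes algebra
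$$\mathcal A=\bigoplus_{(\mathfrak a,\mathfrak b)=1}\mu_{\mathfrak a}\mathcal B\mu_{\mathfrak b}^*,$$
which we give the operator norm.

The group $G$ acts isometrically on $\mathcal A$. It fixes the $\mu_{\mathfrak a}$ and $\mu_{\mathfrak a}^*$, and acts on $\mathcal B_{\mathfrak f}$ by translation in each $\mathrm{Cl}_{\mathfrak f/\mathfrak d}$. Put $w(\mathfrak a)=\kappa(N\mathfrak a)/N\mathfrak a$, a unit of $\mathcal O$. The time evolution $\sigma_\kappa$ multiplies $\mu_{\mathfrak a}f\mu_{\mathfrak b}^*$ by $w(\mathfrak a)/w(\mathfrak b)$.

View a finite order character $\chi$ of $G$ as a primitive ray class character, and hence as an element of $\mathcal B$. The functions $\mu_{\mathfrak d}\chi\mu_{\mathfrak d}^*$ with $\mathfrak d\operatorname{cond}(\chi)\mid\mathfrak f$ form a basis of $\mathcal B_{\mathfrak f}$. Indeed, they are triangular for divisibility of $\mathfrak d$, and on the stratum $\gcd(\mathfrak a,\mathfrak f)=\mathfrak d$ they give all characters of $\mathrm{Cl}_{\mathfrak f/\mathfrak d}$.

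For non-critical $\kappa$ we always have $\kappa\chi\ne1$, so we may define
$$\varphi_\kappa(\mu_{\mathfrak d}\chi\mu_{\mathfrak d}^*)=w(\mathfrak d)\,\mathcal L(\kappa\chi).$$
We let $\varphi_\kappa$ vanish on the summands of $\mathcal A$ other than $\mathcal B$. This form is $G_\infty$-invariant.

It satisfies the KMS condition $\varphi_\kappa(x\sigma_\kappa(y))=\varphi_\kappa(yx)$. The only case to check is $x=\mu_{\mathfrak b}f'\mu_{\mathfrak a}^*$ and $y=\mu_{\mathfrak a}f\mu_{\mathfrak b}^*$, and then both sides equal $w(\mathfrak a)\varphi_\kappa(ff')$.

For $K=\mathbb Q$, sending $e(r)$ to the function $n\mapsto\rho(\zeta_r)^n$ identifies the algebra $\mathcal H^{(p)}_{\mathbb C_p}$ of [CC] with $\mathcal A$. Changing $\rho$ amounts to acting by $G$. By [CC, §7.5], the form $\varphi_{\beta,\rho}$ takes the value $L_p(\beta,\chi)$ on $\chi$, so it equals $\varphi_{\kappa_\beta}$. By analytic continuation,
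$$\psi_{\lambda,\rho}=\varphi_\kappa/\varphi_\kappa(1),\tag{3}$$
where $\kappa$ is trivial on roots of unity and $\kappa(1+p^*)=(1+p^*)/\lambda$.

For general $K$, the algebra $\mathcal A$ is the part of conductor prime to $p$ of the algebra in [Y]. The remark at the end of §5 treats the larger algebra.

### 2.3. Norms

Let $\phi$ be $\varphi_\kappa$ or one of its mixtures. For $x\in\mathrm{Cl}_{\mathfrak f}$, let $1_x\in\mathcal B$ be the indicator function of the ideals prime to $\mathfrak f$ in the class $x$. Put
$$\theta_{\mathfrak f}(\phi)=\sum_x\phi(1_x)[x]\in\mathbb C_p[\mathrm{Cl}_{\mathfrak f}].$$
Group rings carry the maximum norm on coefficients.

The $\mathcal B$-component of an element of $\mathcal A$ is its diagonal part. The minimal idempotents of $\mathcal B_{\mathfrak f}$ have the form $\mu_{\mathfrak d}1_x\mu_{\mathfrak d}^*$, and $|w(\mathfrak d)|=1$. Therefore
$$\|\phi\|=\sup_{\mathfrak f}\|\theta_{\mathfrak f}(\phi)\|.\tag{4}$$

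Let $S$ be the set of primes dividing $p\mathfrak f$. Inclusion–exclusion over the primes dividing $\mathfrak f$ gives, for each character $\chi$ of $\mathrm{Cl}_{\mathfrak f}$,
$$\chi(\theta_{\mathfrak f}(\varphi_\kappa))=\mathcal L(\kappa\chi)\prod_{v\mid\mathfrak f}(1-\chi(v)w(v))=\mathcal L_S(\kappa\chi).\tag{5}$$
Passing to $\nu*\varphi_\kappa$ multiplies this by $\int\chi\,d\nu$ when $\chi$ is even.

For $\tau\in\Gamma_K$, equation (5) shows that $(1-\kappa(\tau)[\tau])\theta_{\mathfrak f}(\varphi_\kappa)$ is the image of $\zeta_{S,\tau}$ under $x\mapsto\kappa(x)[x]$. It is therefore integral, and
$$\|\varphi_\kappa-\kappa(\tau)\,\tau\varphi_\kappa\|\le1.\tag{6}$$
Take $\tau_0$ in an inertia group above $p$ with $\kappa(\tau_0)\ne1$. Its image in $G$ is trivial, so
$$\|\varphi_\kappa\|\le|1-\kappa(\tau_0)|^{-1}<\infty.\tag{7}$$

## 3. Proof of Theorem B

Enlarge $S$ to contain the primes ramified in $F$. Fix a finite set $S_0$ of primes, disjoint from $S$, that generates the class group of $K$. Let $U$ be the group of $S_0$-units and $h$ the class number. Put
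$$K_n=K(\mu_{p^n},U^{1/p^n}),\qquad \Omega_n=FK_n,\qquad \Delta=\operatorname{Gal}(F/K).$$
Let $k$ be a finite field of characteristic $p$ containing the values of all characters $\Delta\to\overline{\mathbb F}_p^\times$. We write $D_v\supset I_v$ for decomposition and inertia groups.

We use Sah's lemma: if $\tau$ is central in a group $H$, then $\tau-1$ kills $H^1(H,M)$.

### 3.1. Auxiliary characters

A *pair of level $n$* is a pair $(c,\Sigma)$ as follows.

- $\Sigma\supset S$ is a finite set of finite primes disjoint from $S_0$.
- $c:\Gamma_K\to\mathbb Z/p^n$ is an even continuous homomorphism, unramified outside $\Sigma\setminus S$.

Let $i_v(c)$ be the index of $c(D_v)$ in $\mathbb Z/p^n$. The *size* of the pair is the maximum of $|\Sigma|$ and the $i_v(c)$ for $v\in\Sigma$.

The field cut out by $c$ meets $\Omega_n$ in an everywhere unramified abelian extension of $K$. So for a pair of size at most $C$,
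$$[\mathbb Z/p^n:c(\Gamma_{\Omega_n})]\le Ch.\tag{8}$$

Let $\mathfrak q\notin S\cup S_0$ split completely in $K_n$. Send an ideal prime to $\mathfrak q$ to the $p^n$-th power residue symbol modulo $\mathfrak q$ of any generator of that ideal in the ring of $S_0$-integers. This is well defined, because the elements of $U$ are $p^n$-th powers modulo $\mathfrak q$.

After identifying $\mu_{p^n}$ with $\mathbb Z/p^n$, class field theory gives an even character
$$c_{\mathfrak q}:\Gamma_K\to\mathbb Z/p^n,$$
unramified outside $\mathfrak q$, with $c_{\mathfrak q}(I_{\mathfrak q})=\mathbb Z/p^n$. For $v\notin S_0\cup\{\mathfrak q\}$, let $\pi_v$ generate $v$ in the $S_0$-integers. Then $c_{\mathfrak q}(\mathrm{Fr}_v)$ is the value at $\mathrm{Fr}_{\mathfrak q}$ of the Kummer character of $\pi_v$.

**Lemma 3.1.** *For each $C$ there is $C'$, independent of $n$, with the following property. Let $\Sigma\supset S$ be a set of at most $C$ primes outside $S_0$. Let at most two pairs $(c_j,\Sigma_j)$ of level $n$ and size at most $C$ be given, with $\Sigma_j\subset\Sigma$. Then some prime $\mathfrak q\notin\Sigma\cup S_0$ splits completely in $K_n$ and satisfies*
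$$i_v(c_{\mathfrak q})\le C'\ \text{ for all }v\in\Sigma,\qquad i_{\mathfrak q}(c_j)\le C'\ \text{ for all }j.$$

*Proof.* Suppose the Kummer character of $\pi_v$ has order $p^t$ on $\Gamma_{K_n}$. By Kummer theory,
$$\pi_v^{p^t}\in U\cdot K(\mu_{p^n})^{\times p^n}.$$
The kernel of $K^\times/p^n\to K(\mu_{p^n})^\times/p^n$ is $H^1(K(\mu_{p^n})/K,\mu_{p^n})$. It is killed by $2$, by Sah's lemma for complex conjugation. Taking valuations at $v$ gives $p^n\mid2p^t$.

Together with (8), this shows that the Kummer characters and the $c_j$ are at most $C+2$ homomorphisms $f:\Gamma_{K_n}\to\mathbb Z/p^n$, each with image of index at most $2Ch$.

Fix $p^e>C+2$. For each $f$ whose image has order at least $p^e$, the subgroup $f^{-1}(p^e\operatorname{im}f)$ has index $p^e$. These subgroups cannot cover $\Gamma_{K_n}$, so choose $\sigma$ outside them. Then every $f(\sigma)$ generates a subgroup of index at most $C'=2Chp^e$. This is automatic for those $f$ with smaller image. Chebotarev's theorem provides $\mathfrak q$. ∎

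### 3.2. A left exact functor

Let $\Gamma_{K,\Sigma}$ be the Galois group of the maximal extension of $K$ unramified outside $\Sigma$ and infinity. Fix $v_0\in S$. For a finite $k[\Gamma_{K,\Sigma}]$-module $M$, let $X_\Sigma(M)$ be the space of tuples $(z,(a_v)_{v\in\Sigma})$, where $z$ is a continuous 1-cocycle on $\Gamma_{K,\Sigma}$, each $a_v\in M$, and
$$a_{v_0}=0,\qquad z(g)=(g-1)a_v\quad(g\in D_v,\ v\in\Sigma).$$
The functor $X_\Sigma$ is left exact. Put
$$\mathrm{Sel}_\Sigma(M)=\ker\Big(H^1(\Gamma_{K,\Sigma},M)\to\bigoplus_{v\in\Sigma}H^1(D_v,M)\Big).$$
The definitions give an exact sequence
$$0\to M^{\Gamma_K}\to\bigoplus_{v\in\Sigma}M^{D_v}\to X_\Sigma(M)\to\mathrm{Sel}_\Sigma(M)\to0.\tag{9}$$
If $v\notin\Sigma$, a cocycle that is a coboundary on $D_v$ is unramified at $v$. So for $\Sigma\subset\Sigma'$,
$$\dim X_{\Sigma'}(M)\le\dim X_\Sigma(M)+\sum_{v\in\Sigma'\setminus\Sigma}\dim M^{D_v}.\tag{10}$$
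All dimensions are over $k$.

Let $(c,\Sigma)$ have level $n$, let $\eta:\Delta\to k^\times$ be a character, and let $m\le p^n$. Write $M_m(\eta,c)$ for $k[T]/(T^m)$ with $g$ acting by $\eta(g)(1+T)^{c(g)}$. Put
$$x_{\eta,c,\Sigma}(m)=\dim X_\Sigma(M_m(\eta,c)).$$
We omit subscripts when they are clear. Four facts will be used.

**(a)** We have $\dim M_m(\eta,c)^{D_v}\le i_v(c)$. Indeed, some $g\in D_v$ acts by $\eta(g)(1+T^{i_v(c)})$.

**(b)** If $m$ is a power of $p$, then $M_m(\eta,c)$ depends only on $\eta$ and $c\bmod m$.

**(c)** Write $X_\Sigma(M_{p^n}(\eta,c))\cong\bigoplus_i k[T]/(T^{e_i})$ with $e_1\ge e_2\ge\cdots$. By left exactness,
$$x(m)=\sum_i\min(m,e_i).$$
If $x(m_0)<bm_0$ for an integer $b\geq1$, then at most $b-1$ of the $e_i$ are at least $m_0$. Hence $x(m)\le(b-1)m+bm_0$ for all $m$.

**(d)** For a character $\eta'$ of $\operatorname{Gal}(F(\mu_p)/K)$, the dimension of $H^1(\Gamma_{K,\Sigma},k(\eta'))$ is bounded in terms of $|\Sigma|$. This follows from inflation–restriction and Kummer theory over $F(\mu_p)$. By (9), $x(1)$ is also bounded in terms of $|\Sigma|$.

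For a set $\mathcal E$ of characters of $\Delta$ and an integer $b\ge0$, consider the following statement.

> $\mathcal T(\mathcal E,b)$: there is $C$ such that, for all large $n$, some pair of level $n$ and size at most $C$ satisfies $x_\eta(m)\le bm+C$ for all $\eta\in\mathcal E$ and all $m\le p^n$.

We shall prove $\mathcal T(\mathcal E,0)$ for the set of all characters.

### 3.3. Starting the induction

Lemma 3.1 with $\Sigma=S$ gives pairs $(c_{\mathfrak q},S\cup\{\mathfrak q\})$ of bounded size at every level. By (c), $x(m)\le x(1)m$. By (d), it follows that $\mathcal T(\{\eta\},b)$ holds for some $b$.

### 3.4. Lowering the rank

**Lemma 3.2.** *For $b\ge1$, $\mathcal T(\{\eta\},b)$ implies $\mathcal T(\{\eta\},b-1)$.*

*Proof.* Let $C$ and $(c,\Sigma)$ be as in $\mathcal T(\{\eta\},b)$. In this proof, $O(1)$ denotes a bound independent of $m$, $n$ and the pair. Let $m>C$ be a power of $p$, to be fixed below independently of $n$. Assume $p^n\ge pm^2$.

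If $x(m)<bm$, then (c) shows that the given pair already works. So assume
$$bm\le x(m)\le bm+C.$$
Put $M=M_m(\eta,c)$ and $Z=\mathrm{Sel}_\Sigma(M)$. By (9) and (a), $\dim Z=bm+O(1)$. The *length* of an element $u$ of a $k[T]$-module means $\dim k[T]u$.

*Step 1: a long class in $Z$.* The inequality $x(e_{b+1})\le be_{b+1}+C$ gives $\sum_{i>b}e_i\le C$. Since $x(m)\geq bm$, we get $\min(m,e_1)\ge m-C$. By (9) and (a), $Z$ contains an element $u$ of length at least $m-O(1)$.

*Step 2: a long dual class.* Let $M^*=\operatorname{Hom}(M,\mu_p)$. It is free of rank one over $k[T]/(T^m)$. The Greenberg–Wiles formula [NSW, (8.7.9)] says that a Selmer group $Z$ with local conditions $\mathcal F_v$ and its dual Selmer group $Z^*$ satisfy
$$\dim Z-\dim Z^*=\dim M^{\Gamma_K}-\dim (M^*)^{\Gamma_K}+\sum_{v}\big(\dim\mathcal F_v-\dim M^{D_v}\big).\tag{11}$$
The sum is over all places.

Our conditions are zero at $\Sigma$, unramified at the other finite primes, and unrestricted at the real places. Every term of the sum is at most $0$. At a real place this holds because $|H^1|=|\widehat H^0|\le|H^0|$. Hence $\dim Z^*\ge bm-O(1)$.

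The number of cyclic summands of $Z^*\subset H^1(\Gamma_{K,\Sigma},M^*)$ is at most
$$\dim H^1(\Gamma_{K,\Sigma},M^*)[T]\le\dim H^1(\Gamma_{K,\Sigma},M^*[T])+1.$$
By (d), this is at most a constant $r=O(1)$. So $Z^*$ contains an element $y$ of length at least $m/r-O(1)$.

*Step 3: the auxiliary prime.* Let $\Omega'$ be the compositum of $\Omega_n$ and the field cut out by $c\bmod m$. By (8), there is $\tau\in\Gamma_{\Omega_n}$ with $c(\tau)=i$, where $i\le Ch$ is a power of $p$. Its image in
$$\operatorname{Gal}(\Omega'/K)\subset\operatorname{Gal}(\Omega_n/K)\times\mathbb Z/m$$
is central. It acts on $M$ by $1+T^i$, and on $M^*$ by the inverse.

By Sah's lemma and inflation–restriction, restriction to $\Gamma_{\Omega'}$ lowers the lengths of $u$ and $y$ by at most $i$. The restrictions are homomorphisms. Let their lengths be $\ell$ and $\ell'$, which are positive for large $m$.

A group is not the union of two proper subgroups. So some $\sigma\in\Gamma_{\Omega'}$ lies outside the kernels of both $T^{\ell-1}u$ and $T^{\ell'-1}y$. Chebotarev's theorem gives a prime $\mathfrak q\notin\Sigma\cup S_0$, split completely in $\Omega'$, with
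$$\dim\operatorname{loc}_{\mathfrak q}Z\ge m-O(1),\qquad \dim\operatorname{loc}_{\mathfrak q}Z^*\ge m/r-O(1).\tag{12}$$

Let $Z^{\mathfrak q}\supset Z$ be the Selmer group with no condition at $\mathfrak q$. The space $H^1(D_{\mathfrak q},M)=\operatorname{Hom}(D_{\mathfrak q},M)$ has dimension $2m$, and its unramified part has dimension $m$. Applying (11) to $Z$ and to $Z^{\mathfrak q}$ gives
$$\dim Z^{\mathfrak q}-\dim Z=m-\dim\operatorname{loc}_{\mathfrak q}Z^*.\tag{13}$$

*Step 4: the new pair.* Put
$$c'=c+mc_{\mathfrak q},\qquad\Sigma'=\Sigma\cup\{\mathfrak q\}.$$
Since $m>C$, we have $i_v(c')=i_v(c)$ for $v\in\Sigma$. Also
$$c'(D_{\mathfrak q})=c'(I_{\mathfrak q})=m\mathbb Z/p^n\mathbb Z.$$
Thus $(c',\Sigma')$ has size at most $m$. The group $D'=D_{\mathfrak q}\cap\ker c'$ satisfies $D'I_{\mathfrak q}=D_{\mathfrak q}$.

Define $X'$ in the same way as $X_\Sigma$, but using cocycles on $\Gamma_{K,\Sigma'}$ that vanish on $D'$. This is again a left exact functor.

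The map $X'(M)\to Z^{\mathfrak q}$ has kernel of dimension $O(1)$. A class in its image that lies in $Z$ vanishes on both $D'$ and $I_{\mathfrak q}$, so it has zero localization at $\mathfrak q$. By (12) and (13),
$$\begin{aligned}\dim X'(M)&\le(\dim Z-\dim\operatorname{loc}_{\mathfrak q}Z)+(\dim Z^{\mathfrak q}-\dim Z)+O(1)\\&\le bm-m/r+O(1).\end{aligned}$$
Now fix $m$ so large that the last expression is at most $bm-1$.

Put $m'=pm^2$ and $M'=M_{m'}(\eta,c')$. By (b), $M'$ has a filtration with $pm$ quotients isomorphic to $M$. Hence
$$\dim X'(M')\le pm(bm-1)=bm'-pm.$$
The group $D'$ acts trivially on $M'$, so forgetting $a_{\mathfrak q}$ defines a map $X_{\Sigma'}(M')\to X'(M')$. Its kernel has dimension at most $m$, by (a). Therefore
$$x_{\eta,c',\Sigma'}(m')\le bm'-pm+m<bm'.$$
Since $m'$ is independent of $n$, fact (c) completes the proof. ∎

Thus $\mathcal T(\{\eta\},0)$ holds for every $\eta$.

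### 3.5. Treating all characters at once

**Lemma 3.3.** *$\mathcal T(\mathcal E_1,0)$ and $\mathcal T(\mathcal E_2,0)$ together imply $\mathcal T(\mathcal E_1\cup\mathcal E_2,0)$.*

*Proof.* Here "bounded" means bounded independently of $n$. Take pairs $(c_1,\Sigma_1)$ and $(c_2,\Sigma_2)$ of level $n$ given by the two hypotheses. Apply Lemma 3.1 to them and to $\Sigma_1\cup\Sigma_2$, obtaining $\mathfrak q$. Put
$$c_3=c_{\mathfrak q},\qquad\Sigma=\Sigma_1\cup\Sigma_2\cup\{\mathfrak q\}.$$
For $a\in\mathbb Z^3$ with some coordinate prime to $p$, put $c_a=\sum a_ic_i$. Then $(c_a,\Sigma)$ is a pair.

*Step 1: for each $\eta\in\mathcal E_1\cup\mathcal E_2$, some $a$ makes $x_{\eta,c_a,\Sigma}(p^n)$ bounded.* Say $\eta\in\mathcal E_1$, and put $\Sigma_1'=\Sigma_1\cup\{\mathfrak q\}$. By (10) and (a), the function $x_{\eta,c_1,\Sigma_1'}$ is at most a constant $C_1$.

Let $p^j>C_1$ and $c=c_1+p^jc_3$. By (b), $x_{\eta,c,\Sigma_1'}(p^j)\le C_1<p^j$. So all the $e_i$ in (c) are less than $p^j$, and
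$$x_{\eta,c,\Sigma_1'}(p^n)\le C_1.$$

For $v\in\Sigma\setminus\Sigma_1'$, both $c_1$ and $c_3$ are unramified at $v$. Comparing valuations at $\mathrm{Fr}_v$ gives $i_v(c)\le p^ji_v(c_3)$, unless $i_v(c_1)=p^ji_v(c_3)$. Each $v$ excludes at most one $j$, so a bounded $j$ works for all $v$. Now (10) and (a) give the claim.

*Step 2: a common choice of $a$.* Put
$$\Lambda=k[[T_1,T_2,T_3]],\qquad\Lambda_n=\Lambda/(T_1^{p^n},T_2^{p^n},T_3^{p^n}).$$
Let $W_\eta$ be $\Lambda_n$ with Galois action $\eta\prod_i(1+T_i)^{c_i}$. Let $Y_\eta$ be the $k$-dual of $X_\Sigma(W_\eta)$. Define a surjection
$$s_a:\Lambda\to k[[T]],\qquad 1+T_i\mapsto(1+T)^{a_i}.$$
The rings $\Lambda_n$ and $k[T]/(T^{p^n})$ are self-dual, so $W_\eta[\ker s_a]\cong M_{p^n}(\eta,c_a)$. Left exactness and base change for Fitting ideals give
$$x_{\eta,c_a,\Sigma}(p^n)=\dim\big(Y_\eta\otimes_{\Lambda,s_a}k[[T]]\big)=\min_{f\in\operatorname{Fitt}_\Lambda Y_\eta}\operatorname{ord}_Ts_a(f).\tag{14}$$
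By Step 1, each $\operatorname{Fitt}_\Lambda Y_\eta$ contains a series $f_\eta$ of bounded order. Here the order of a series is its lowest total degree.

For each $v\in\Sigma$, choose $g_v\in D_v$ such that some $c_i(g_v)$ generates a subgroup of bounded index. Lift the three values $c_i(g_v)$ to integers, and put
$$f_v=\prod_i(1+T_i)^{c_i(g_v)}-1.$$
This series has bounded order, and
$$i_v(c_a)\le\operatorname{ord}_Ts_a(f_v).\tag{15}$$
The product of all the $f_\eta$ and $f_v$ has order at most a constant $C_2$.

Every nonzero $f\in\Lambda$ has $s_a(f)\ne0$ for some $a$. To see this, take $a=(1,p^j,p^l)$, so that $s_a(f)=f(T,T^{p^j},T^{p^l})$. Choose $j$ so large that the lowest nonzero coefficient of $f$ as a series in $T_3$ survives, and then choose $l$ large.

Since $k$ is finite, the set of series of order at most $C_2$ is compact. It is covered by the open sets $\{f:\operatorname{ord}_Ts_a(f)\le t\}$, as $a$ and $t$ vary. Hence there is $C_3$, depending only on $C_2$ and $k$, such that every series in this set has $\operatorname{ord}_Ts_a(f)\le C_3$ for some $a$.

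Apply this to the product above. By (14) and (15), the resulting pair $(c_a,\Sigma)$ has bounded size, and all the functions $x_\eta$ are bounded. ∎

### 3.6. End of the proof

We now have $\mathcal T(\mathcal E,0)$ for the set of all characters of $\Delta$, with some constant $C$. Given $n$, take a corresponding pair $(c,\Sigma)$ of level $n'$ with $p^{n'}\ge Cp^n$. The field cut out by $c$ has a subfield $L$ of degree $p^n$. Each $v\in\Sigma$ has at most $C$ primes above it in $L$. This gives properties 1 and 2.

The module $k[\operatorname{Gal}(FL/K)]$ embeds in $k[\Delta]\otimes k[\operatorname{Gal}(L/K)]$. The latter has a filtration with $|\Delta|$ quotients, each of which embeds in some $M_{p^{n'}}(\eta,c)$. By left exactness and (9),
$$\dim\mathrm{Sel}_\Sigma\big(k[\operatorname{Gal}(FL/K)]\big)\le|\Delta|C.$$
By Shapiro's lemma, the left side is the $p$-rank of the narrow class group of $FL$ modulo the classes of the primes above $\Sigma$. There are at most $|\Delta|C^2$ such primes. This gives property 3. ∎

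## 4. From class groups to L-values

Let $F\supset K(\mu_{2p})$ be a CM field, finite and abelian over $K$. Let $S$ be large and contain the primes ramified in $F$.

For each $n$, take $L$ from Theorem B, with constant $C$. Put $P=\operatorname{Gal}(L/K)$, and let $\Sigma$ be the union of $S$ and the primes ramified in $L$. Choose $g\in\mathcal G_\Sigma$ restricting to a generator $\gamma$ of $P$, and put $T=\gamma-1$.

For an even continuous character $\xi$ of $\mathcal G_S$, let $f_\xi\in\mathcal O[P]$ be the image of $\zeta^+_{\Sigma,g}$ under $x\mapsto\xi(x)[x|_L]$. A bar denotes reduction modulo the maximal ideal of $\mathcal O$. The element
$$\bar f_\xi\in\overline{\mathbb F}_p[T]/(T^{p^n})$$
depends only on $\bar\xi$. Write $\xi_0$ for the Teichmüller lift of $\bar\xi$. It is even.

**Proposition 4.1.** *There is $C'$ such that, for all large $n$, one has $\operatorname{ord}_T\bar f_\xi\le C'$ whenever $\bar\xi$ factors through $\operatorname{Gal}(F/K)$.*

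*Proof.* Here $O(1)$ is independent of $n$. Let $\omega$ be the Teichmüller character modulo $p^*$. Then $\alpha=\xi_0\omega^{-1}$ is an odd character of $\operatorname{Gal}(F/K)$, and $\overline{\alpha\mathcal N}=\bar\xi$. So it suffices to treat $\xi=\alpha\mathcal N$ for odd characters $\alpha$ of $\operatorname{Gal}(F/K)$. The elements $f_{\alpha\mathcal N}$ have coefficients in the ring of integers $\mathcal O'$ of a fixed finite extension of $\mathbb Q_p$. Let $e$ be its ramification index.

*Step 1: growth of the relative class number.* Let $L'\subset L$ be the subfield of index $p$, and put $H=FL$ and $H'=FL'$. For large $n$ we have $[H:H']=p$.

Let $B$ be the kernel of the norm from the $p$-class group of $H$ to that of its maximal real subfield. This norm is surjective, so $|B|$ is the $p$-part of $h^-(H)$. Define $B'$ in the same way for $H'$. Theorem B gives $|B/pB|\le p^C$.

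Let $\tau$ generate $\operatorname{Gal}(H/F)$. Its order $p^t$ is at least $p^n/[F:K]$. Once $p^{t-2}\ge C$, the element $\tau^{p^{t-2}}$ acts trivially on $B/pB$. Hence $\tau^{p^{t-1}}$ acts trivially on $B/p^2B$.

The norm element $\mathrm{Nm}$ of $\operatorname{Gal}(H/H')$ therefore acts as $p$ on $B/p^2B$. By Nakayama's lemma, $\mathrm{Nm}\,B=pB$. Since $\mathrm{Nm}$ factors through $B'$,
$$|B|\le p^C|B'|.\tag{16}$$

*Step 2: the class number formula.* We have
$$h^-(H)=Q_Hw_H\prod_{\rho\text{ odd}}2^{-d}L(0,\rho).$$
The product is over characters of $\operatorname{Gal}(H/K)$, the unit index $Q_H$ is $1$ or $2$, and $w_H$ is the number of roots of unity in $H$. The same formula holds for $H'$, and $w_{H'}\mid w_H$.

Let $\alpha$ run over the odd characters of $\operatorname{Gal}(F/K)$ and $\psi$ over the faithful characters of $P$. Then $\alpha\psi$ runs over the odd characters of $H/K$ that do not factor through $H'$, each occurring $[F\cap L:K]$ times. So (16) gives
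$$\sum_{\alpha,\psi}\operatorname{ord}_p\big(2^{-d}L(0,\alpha\psi)\big)\le O(1).\tag{17}$$

*Step 3: the extra factors.* Each $\alpha\psi$ is ramified at every prime of $\Sigma\setminus S$. The interpolation formula therefore gives
$$\psi(f_{\alpha\mathcal N})=\big(1-(\alpha\mathcal N)(g)\psi(\gamma)\big)\prod_{v\in S}\big(1-(\alpha\psi)(v)\big)\cdot2^{-d}L(0,\alpha\psi).$$
Each factor in parentheses is either $1$ or of the form $1-u\zeta$. Here $u\in\mathcal O'^\times$, and $\zeta$ is a root of unity of $p$-power order at least $p^n/C$, by property 2 of Theorem B.

For large $n$ we have $0<\operatorname{ord}_p(1-\zeta)\le2Cp^{-n}<1/e$. Writing $1-u\zeta=(1-u)+u(1-\zeta)$ then gives
$$\operatorname{ord}_p(1-u\zeta)\le2Cp^{-n}.$$
Together with (17), this yields an integer $C'$, independent of $n$, such that
$$\sum_{\alpha,\psi}\operatorname{ord}_p\psi(f_{\alpha\mathcal N})\le C'.\tag{18}$$
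Every term is non-negative, because $f_{\alpha\mathcal N}$ is integral.

There are $N=(p-1)p^{n-1}$ faithful characters $\psi$, and each has $\operatorname{ord}_p\psi(T)=1/N$. Suppose $T^{C'+1}$ divides some $\bar f_{\alpha\mathcal N}$. Then each of the corresponding $N$ terms in (18) is at least $\min\{1/e,(C'+1)/N\}$. For large $n$ this contradicts (18). ∎

**Proof of Theorem C.** Put $\xi=\kappa\chi$, and let $F$ be generated by $\mu_{2p}$ and the field cut out by $\chi$. By compactness there is $\varpi$ with $|p|\le|\varpi|<1$ and $\xi\equiv\xi_0\pmod\varpi$.

The coefficients of $f_{\xi_0}$ lie in an unramified extension of $\mathbb Z_p$. So Proposition 4.1 gives
$$f_\xi\equiv T^\ell\cdot(\text{unit})\pmod\varpi,\qquad\ell\le C'.$$
For large $n$ and faithful $\psi$, it follows that $\operatorname{ord}_p\psi(f_\xi)=\ell/((p-1)p^{n-1})$. Finally, $\psi(f_\xi)$ is $2^{-d}\mathcal L(\xi\psi)$ multiplied by elements of $\mathcal O$. ∎

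## 5. Proof of Theorem A and its corollaries

### 5.1. A cancellation lemma

Let $E/K$ be any finite totally real abelian extension, with group $A$. Apply §4 with $F=E(\mu_{2p})$. Fix $n$ large enough for Proposition 4.1, and such that $p^n>C'|A|$. Let
$$\Theta\in\mathcal O[A\times P]$$
be the image of $\zeta^+_{\Sigma,g}$ under $x\mapsto\kappa(x)[(x|_E,x|_L)]$.

**Lemma 5.1.** *Let $|p|\le|\varpi|<1$, and suppose that $\kappa\equiv\kappa_0\pmod\varpi$, where $\kappa_0$ is the Teichmüller lift of $\bar\kappa$. If $y\in\mathcal O[A\times P]$ satisfies $y\Theta\equiv0\pmod\varpi$, then the image of $y$ in $\mathcal O[A]$ is divisible by $\varpi$.*

*Proof.* The character $\kappa_0$ takes values in $\mathbb Z_p^\times$. So $\Theta\bmod\varpi$ is an element $\bar\Theta$ of the subring
$$\mathbb F_p[A\times P]\subset(\mathcal O/\varpi)[A\times P].$$
Let $D\in\mathbb F_p[P]$ be the determinant of multiplication by $\bar\Theta$ on the free $\mathbb F_p[P]$-module $\mathbb F_p[A\times P]$. Triangularizing the regular representation of $A$ over $\overline{\mathbb F}_p$ gives
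$$D=\prod_{\chi\in\widehat A}\bar f_{\kappa\chi}.$$
By Proposition 4.1, $D$ is a unit times $T^\ell$ with $\ell\le C'|A|<p^n$.

By Cayley–Hamilton, $D$ is a multiple of $\bar\Theta$. Hence $T^\ell y=0$ in $(\mathcal O/\varpi)[A][T]/(T^{p^n})$. Since $\ell<p^n$, the constant term of $y$ vanishes modulo $\varpi$. That constant term is the image of $y$ in $(\mathcal O/\varpi)[A]$. ∎

### 5.2. Proof of Theorem A

Boundedness is (7), and $G_\infty$-invariance was noted in §2.2.

Suppose (1) fails for some $\nu$. Choose $\varpi$ as in Lemma 5.1, with $|\varpi|$ so close to $1$ that
$$\|\nu*\varphi_\kappa\|\le|\varpi|\,\|\nu\|.$$
The value group of $\mathbb C_p$ is dense, so we may rescale $\nu$ to have $|\varpi|<\|\nu\|\le1$. Choose a finite quotient $A=\operatorname{Gal}(E/K)$ of $G^+$ on which the image $\nu_A$ of $\nu$ has norm greater than $|\varpi|$.

Form $L$, $\Sigma$, $g$ and $\Theta$ as in §5.1. Both $E$ and $L$ are totally real and unramified above $p$, so restriction defines a map $\pi:G^+\to A\times P$. Choose $\mathfrak f\in I$, divisible by $\mathfrak f_0$ and by the conductors of $E$ and $L$, whose prime factors are exactly the primes of $\Sigma$ not above $p$. Comparing values on characters and using (5), we get
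$$\pi(\nu)\,\Theta=\big(1-\kappa(g)[\pi(g)]\big)\cdot2^{-d}\,\pi\big(\theta_{\mathfrak f}(\nu*\varphi_\kappa)\big).$$

The coefficients of $\theta_{\mathfrak f}(\nu*\varphi_\kappa)$ are divisible by $\varpi$, by (4). They are constant on cosets of the image of $G_\infty$. That image has order $2^d$ and is killed by $\pi$. So the right side is divisible by $\varpi$. Lemma 5.1 now gives $\|\nu_A\|\le|\varpi|$, a contradiction. This proves (1).

For (2), put $t=\int\kappa(s(g))^{-1}d\nu(g)$. By (6), the form
$$\nu*\varphi_\kappa-t\varphi_\kappa=\int\big(g\varphi_\kappa-\kappa(s(g))^{-1}\varphi_\kappa\big)\,d\nu(g)$$
has norm at most $\|\nu\|$. If $\|t\varphi_\kappa\|>\|\nu\|$, the ultrametric inequality gives $\|\nu*\varphi_\kappa\|=\|t\varphi_\kappa\|$. Otherwise it gives $\|\nu*\varphi_\kappa\|\le\|\nu\|$, and (1) forces equality. ∎

### 5.3. Proof of Corollary 1

For $K=\mathbb Q$, the group $\Gamma_{\mathbb Q(\mu_{p^\infty})}$ surjects onto $G^+$. So we may choose $s$ with $\kappa\circ s=1$. Then (2) gives
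$$\|g\varphi_\kappa-\varphi_\kappa\|=1\qquad(g\ne\pm1).$$
For the weight in (3), Iwasawa's construction gives
$$\varphi_\kappa(1)=\frac{2u(\lambda-1)}{1-(1+p^*)/\lambda}$$
for a power series $u\in\mathbb Z_p[[T]]^\times$. See [W2, Theorem 7.10 and Lemma 7.12], or the proof of [CC, Theorem 7.11]. Dividing by this value gives the distance formula. Linear independence follows from Theorem A. ∎

### 5.4. Proof of Corollary 2

For $\beta\in\mathbb D$ and $\tau\in\Gamma_K$, we have
$$|1-\kappa_\beta(\tau)|=|\beta-1|\,|\log_p\mathcal N(\tau)|.$$
Fix $\tau_0$ in an inertia group above $p$ with $\log_p\mathcal N(\tau_0)\ne0$. For all $\beta\in\mathbb D\setminus\{1\}$, the inequalities (1), (6) and (7) give
$$1\le\|g\varphi_\beta-\varphi_\beta\|\le|\log_p\mathcal N(\tau_0)|^{-1}.$$
So $\|g\widehat\varphi_\beta-\widehat\varphi_\beta\|\to0$ exactly when the meromorphic function $\zeta_{K,p}$ has a pole at $1$. This pole is at most simple. By Colmez [Co], the residue is a nonzero multiple of the $p$-adic regulator of $K$. Leopoldt's conjecture is the statement that this regulator is nonzero. ∎

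**Remark (conductors divisible by $p$).** Lemma 5.1 allows $E$ to ramify above $p$. Let $\nu\neq0$ be a measure on the Galois group of the maximal totally real abelian extension of $K$, and let $\kappa$ have infinite order. After rescaling $\nu$ and choosing $A$ as in §5.2, the lemma gives $\pi(\nu)\Theta\ne0$. Evaluating at a character, we find an even $\chi$ of finite order with
$$\Big(\int\chi\,d\nu\Big)\,\mathcal L(\kappa\chi)\ne0.$$
The forms of [Y] take the values $L_p(\beta,\chi)$ on all even characters $\chi$. So their translates under the full group $\operatorname{Gal}(K^{\rm ab}/K)$ are also linearly independent, when taken in distinct cosets modulo the complex conjugations.
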